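# The evolutionary loop beyond strong selection: exact solution and error threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** The evolutionary loop of a finite population in a rugged landscape is solved with fitness-proportional reproduction, for a power-law fitness distribution of any exponent $s$. The stationary law of the rarity and the duration of stases are obtained in the limit of many unmutated offspring per generation, together with the average rarity for $s<1$. For $s\ge1$ the loop disappears at an error threshold, whose position and profile are calculated. The worst-case error of the known strong selection solution, over all population sizes and mutation rates, is shown to be of order $s^2$.

---

A finite population cannot keep its best genotype for ever. Selection spreads a good mutant, but sooner or later a generation comes that contains no faithful copy of it. This is the *stochastic escape* of Higgs and Woodcock [1]. In a rugged landscape it sends the population back to low fitness, so that adaptation and escape alternate in an *evolutionary loop* [2].

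For a population of size $M$, mutation probability $u$ and unbounded random fitness, the closest earlier work is of two kinds:

1. Peliti [3] solved the loop in the strong selection limit, where only the fittest individuals reproduce. The stationary probability that the rarity of the population (defined below) exceeds $h$ is then
$$\Phi_0(h)=\frac{u^M(1-h)^M}{1-(1-uh)^M+u^M(1-h)^M}.\tag{1}$$
For large $M$ at fixed $w=M(1-u)$, this gives $M\langle h\rangle=w/(e^w-1)$. He studied fitness-proportional reproduction by simulation, with power-law exponents $s\le0.4$.
2. Park and Krug [4] kept fitness-proportional reproduction, which gives the finite-population version of Kingman's house of cards model [5]. They studied the growth of fitness, rather than the stationary state, through an approximate treatment of a diluted record process. Rigorous growth laws are known for a branching version of unbounded size [6].

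Error thresholds in finite populations have been analysed mainly on a prescribed peak [7,8]. There Cerf [8] locates the threshold by comparing the times needed to find the peak and to lose it.

In this Letter I solve the model that Peliti simulated, for every $s>0$ and without the strong selection assumption. The mutation probability may be fixed or may tend to one. The stationary law, eqs. (12) and (13), depends on $s$ and reduces to his as $s\to0$. For $s\ge1$ there is an error threshold, absent from eq. (1), at the position (4) and with the profile (14), (15). For $s<1$ the average rarity is given by eq. (20). Finally, eq. (22) bounds the error of eq. (1) for all $M$ and $u$.

Each of the $M$ members of a new generation is, independently, of one of two kinds:

**Mutant** (probability $u$): it carries a new genotype, whose *rarity* $h$ is uniform on $(0,1)$ and whose fitness is $F=h^{-1/s}$. Thus $F$ has density $sF^{-s-1}$ on $F\ge1$.

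**Copy** (probability $1-u$): it inherits the genotype of a parent chosen with probability proportional to fitness.

The rarity of the population is that of its fittest member. I denote the number of copies by $N$ and call a generation with $N=0$ a *reset*. Resets erase all memory, so the stationary state is unique. Set
$$w=M(1-u),\qquad q=u^M,\qquad k=Muh,\qquad \kappa=k/q,\tag{2}$$
and let $\Psi(x)$ be the stationary probability that $k>x$.

Except in eq. (22) and its proof, I take $M\to\infty$ with $Mu\ge1$. This condition implies
$$1/u\le1+w,\qquad w\le\ln(1/q)\le w(1+w).\tag{3}$$
For $s\ge1$ the control parameter is
$$\lambda=\lim e^{(w_c-w)/s},\qquad 
w_c=\begin{cases}(s-1)\ln M+s\ln\dfrac{s}{s-1},&s>1,\\[1mm] \ln\ln M,&s=1.\end{cases}\tag{4}$$
For $s<1$ I assume $w\to\infty$, however slowly, and set $\lambda=0$.

Let $\pi(\sigma)$ be the survival probability of a branching process with Poisson offspring of mean $\sigma$. It is the largest root of $1-\pi=e^{-\sigma\pi}$ [9]. The function $p(\xi)=\pi(\xi^{-1/s})$ decreases from $p(0)=1$ to $p(1)=0$. The solution involves the constants
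$$a=\int_0^1p(\xi)\,d\xi,\qquad b=\int_0^1p(\xi)\ln\frac1\xi\,d\xi,\qquad \phi_n=\int_0^1(1-\xi^n)p(\xi)\,d\xi.\tag{5}$$
Below, $c$ and $C$ are positive constants independent of $M$. A probability is *negligible* if it is smaller than every power of $1/w$. Binomial tails are estimated by Chernoff's bound.

I start from an exact identity. Insert a mutant of scaled rarity $\kappa$ among the offspring of a stationary population. Let $\tau_\kappa$ be the number of generations in which its genotype is the fittest one present. Such mutants are born at rate $q\,d\kappa$. Summing over the birth date of the fittest genotype gives the stationary density of $\kappa$:
$$P_M(\kappa)=q\,\langle\tau_\kappa\rangle\le1.\tag{6}$$
The inequality holds because $\tau_\kappa$ is at most the geometric waiting time for a reset. For the same reason $q\tau_\kappa$ is uniformly integrable.

Along a subsequence, the law of $\kappa$ therefore converges to a density $P\le1$ plus an atom $A$ at $\kappa=\infty$. I shall derive an equation for $(P,A)$ and show that its solution is unique, which proves convergence of the whole sequence.

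Assume $\lambda<\infty$, so that $w\to\infty$. Measure fitness in units of $F_*=(Mu/q)^{1/s}$, so that it equals $y=\kappa^{-1/s}$. Call an individual *heavy* if $y>w^{-4}$, and *light* otherwise. Heavy mutants appear at rate $qw^{4s}$. In a window of $O(1/q)$ generations there are $O(w^{4s})$ of them, and they are more than $w^2$ generations apart except with probability $O(qw^{8s+2})$. They can be drawn in advance, since conditioning the other births on not being heavy mutations changes $u$, $w$ and $q$ only by factors $1+o(1)$.

Three estimates are needed.

**Background.** Let $S$ be the total fitness of the light individuals, and $S_0$ that of the light mutants. Then $S_0\le S\le S_0+w^{-4}N$. After division by $u$, both bounds are sums of $M$ independent terms smaller than $2w^{-3}$. Their means differ by $o(1)$, and
$$\frac{\langle S_0\rangle}{u}=\frac{M}{F_*}\int_1^{F_*/w^4}sF^{-s}\,dF\longrightarrow\lambda .$$
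Indeed, this expression is $O(q/u)$ for $s<1$, equals $(q/u)\ln M+o(1)$ for $s=1$, and is asymptotic to $\frac{s}{s-1}(M^{s-1}q/u)^{1/s}$ for $s>1$. If $w\le\ln^2M$, then $q/u\sim e^{-w}$. Otherwise both the limit and $\lambda$ vanish.

By Bernstein's inequality and eq. (3), a fixed deviation from the mean has probability at most $e^{-cw^3}=o(q)$. With high probability, throughout the window,
$$S=u\,[\lambda+o(1)].\tag{7}$$

**Escape.** Suppose that the only heavy genotype has a fixed fitness $y$ and $n\ge1$ carriers. Its next number of carriers $n'$ is binomial with mean $wny/(ny+S)\ge2\alpha w$, for some $\alpha>0$. Moreover,
$$\Pr(n'=0)=q\left[1+\frac wM\,\frac{S/u}{ny+S}\right]^M,\qquad \Pr(n'=i)\le\left(\frac wu\right)^i\Pr(n'=0).\tag{8}$$
A step from $n\ge1$ to $n'<\alpha w$ has probability at most $e^{-cw}$. By eqs. (3) and (8), a step from $n\ge\sqrt w$ to $n'<\sqrt w$ has probability at most $qe^{C\sqrt w\ln w}$. A step of the second kind immediately preceded or followed by one of the first kind thus has probability $o(q)$.

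Starting from $n\ge\alpha w$, any loss whose last step begins below $\alpha w$ requires such a pair of steps. With high probability no such pair occurs in the window.

For $n\ge\alpha w$ the loss probability (8) is $O(q)$, and $|n'-w|\le w^{2/3}$ except with negligible probability. I call the genotype *resident* if it is the only heavy one and $|n-w|\le w^{2/3}$. In that state eqs. (7) and (8) give the loss probability $q[e^{\lambda/y}+o(1)]$. On the time scale $1/q$, the genotype is therefore lost at the constant rate $e^{\lambda/y}$.

**Contests.** I use the standard division of an invasion into a branching phase, a growth phase and an elimination phase [10]. Let a genotype of fitness $y$, bounded away from zero, have $n$ carriers. Let the other $m$ heavy individuals have fitness at most $y/\sigma$, with $\sigma>1$ fixed. Then
$$\langle n'\rangle\ge\frac{wn}{n+m/\sigma+S/y},\qquad \langle m'\rangle\le\frac{wm}{\sigma n}.\tag{9}$$

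Choose $\eta>0$ with $\sigma_1=\sigma(1-2\eta)>1$. In the region $n\ge(1-2\eta)w$, $m\le2\eta w$, eq. (9) gives $\langle m'\rangle\le m/\sigma_1$ and $\langle n'\rangle\ge w[1-2\eta/\sigma_1-o(1)]$. Except with probability $e^{-cw}$, the population stays in this region for $w$ generations and the rivals die out.

Next, $n+m\le(1+\eta')w$ except with probability $e^{-cw}$, for any fixed $\eta'>0$. Take $\eta'<\min(\eta,\eta(\sigma-1))$. For $n\le(1-\eta)w$, eq. (9) then gives $\langle n'\rangle\ge(1+2\zeta)n$ with $\zeta>0$, whence $\Pr[n'<(1+\zeta)n]\le e^{-cn}$. The genotype reaches the above region in $O(\ln w)$ generations with probability at least
$$\prod_{i\ge0}\left[1-e^{-cn(1+\zeta)^i}\right]-o(1).$$
It therefore becomes resident within $2w$ generations with a probability that is bounded below for $n\ge1$ and tends to one for large $n$.

Three consequences follow.

1. A mutant with at most $1/\sigma$ times the fitness of the resident disappears within $2w$ generations and leaves the resident in place, except with negligible probability.
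2. A mutant with $\sigma>1$ times the fitness of the resident replaces it with probability $\pi(\sigma)+o(1)$, and otherwise disappears. Indeed, while it has a bounded number $i$ of carriers, their offspring number is asymptotically Poisson with mean $i\sigma$. This branching process either dies out or exceeds every bound.
3. If all fitnesses are below $\epsilon$, a mutant of fitness $y$ has on average at least $[1+o(1)]y/\epsilon$ copies in the next generation. It becomes resident with a probability that tends to one as $\epsilon\to0$.

To apply these facts to eq. (6), I must identify the state met by the inserted mutant. With high probability there has been no heavy mutation in the preceding $w^2$ generations. The number of genotypes with $y>\epsilon/2$ born since the last reset is tight, and their fitnesses have a fixed continuous law. They are therefore separated by ratios exceeding $\sigma$, with probability close to one if $\sigma$ is close to one.

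Cut the $w^2$ generations into blocks of length about $2w$. In each block that starts with a largest fitness above $\epsilon$, the fittest genotype becomes resident with probability bounded below. It then remains so, except with negligible probability. Hence, with high probability, the mutant meets either a resident or a population whose fitnesses are all below $\epsilon$.

Letting $\epsilon\to0$, its probability of becoming resident tends to $A+\int_\kappa^\infty p(\kappa/\kappa')P(\kappa')\,d\kappa'$. If it fails, it contributes at most $2w$ generations to $\tau_\kappa$.

Once it is resident, all $O(w^{4s})$ heavy challengers with less than half its fitness fail, with high probability. The others arrive asymptotically as a Poisson process of unit density in $(qt,\kappa')$, and they replace it at rate $\int_0^\kappa p(\kappa'/\kappa)\,d\kappa'=a\kappa$. The contests occupy only $O(w^{4s+1})$ generations in all. Adding the escape rate, eq. (6) becomes
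$$R(\kappa)P(\kappa)=A+\int_\kappa^\infty p(\kappa/\kappa')P(\kappa')\,d\kappa',\qquad R(\kappa)=e^{\lambda\kappa^{1/s}}+a\kappa .\tag{10}$$

I first solve eq. (10) in the adapted phase, $\lambda=0$. Here $P\ge A/(1+a\kappa)$, so integrability forces $A=0$. Let $\Omega(x)=\int_x^\infty P(\kappa)\,d\kappa$. Integrating eq. (10) over $(0,x)$ gives
$$1-\Omega(x)=\int_0^1d\xi\,p(\xi)\int_x^{x/\xi}\kappa P(\kappa)\,d\kappa .\tag{11}$$
Since $p$ decreases, the right-hand side is at least $ax\,\Omega(x)$. Thus $\Omega(\kappa)\le1/(1+a\kappa)$, and eq. (10) shows that $\nu(\kappa)=\kappa^2P(\kappa)$ is bounded.

Let $\xi_1,\xi_2,\dots$ be independent with density $p/a$, and put $\kappa_i=\kappa/(\xi_1\cdots\xi_i)$, with $\kappa_0=\kappa$. Equation (10) reads
$$\nu(\kappa)=\frac{\langle\nu(\kappa_1)\rangle}{1+1/(a\kappa)} .$$
Hence $\nu(\kappa_n)\prod_{i<n}[1+1/(a\kappa_i)]^{-1}$ is a bounded martingale. The product has a positive limit, so $\nu(\kappa_n)$ converges almost surely.

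This limit is unchanged by finite permutations of the $\xi_i$. By the Hewitt–Savage zero-one law it is a nonrandom function of $\kappa$. It takes the same value at $\kappa$ and at almost every larger point, so it is a constant. Letting $x\to\infty$ in eq. (11) shows that the constant is $1/b$. Therefore
$$\boxed{P(\kappa)=\frac1{b\kappa^2}\left\langle\prod_{i\ge0}\left(1+\frac{\xi_1\cdots\xi_i}{a\kappa}\right)^{-1}\right\rangle .}\tag{12}$$

For $\kappa>1/a$ the series $\sum_{n\ge0}(-\kappa)^{-n}/(\phi_1\cdots\phi_n)$ converges. It solves the equation for $\nu$ term by term and tends to one at infinity, so by the same martingale it equals $b\nu$. Integration gives
$$\boxed{\lim_{M\to\infty}\Psi(q\kappa)=\Omega(\kappa)=\frac1b\sum_{n\ge1}\frac{(-1)^{n-1}}{n\,\phi_1\cdots\phi_{n-1}}\,\kappa^{-n},\qquad\kappa>1/a .}\tag{13}$$
Products of this form are familiar from self-similar Markov processes and exponential functionals [11]. The jump process $\kappa\to\kappa\xi$ also occurs in the theory of records [12].

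For $p\equiv1$, eq. (13) gives $1/(1+\kappa)$, which is the limit of eq. (1). For $s\to\infty$ one has $p\sim(2/s)\ln(1/\xi)$, and the series tends term by term to that of $1-z\ln(1+1/z)$, with $z=2\kappa/s$. The exponent $s$ thus changes the shape of the law as well as its scale.

I now turn to the threshold region, $s\ge1$ and $0<\lambda<\infty$. Here $\Theta=\int_0^\infty d\kappa/R(\kappa)$ is finite. After $n$ iterations of eq. (10), the remainder has integral at most $\Theta^n/n!$. The iteration therefore determines $P$ in terms of $A$, and normalization gives
$$\boxed{\frac1{A(\lambda)}=1+\sum_{n\ge1}\ \int\limits_{\kappa_1>\dots>\kappa_n>0}\ \prod_{i=1}^{n-1}p\!\left(\frac{\kappa_{i+1}}{\kappa_i}\right)\prod_{i=1}^n\frac{d\kappa_i}{R(\kappa_i)} .}\tag{14}$$
The ratio $P(\kappa)/A$ is the same sum over $n\ge1$, with $\kappa_n=\kappa$ left unintegrated. Since $e^{-\Theta}\le A\le1/(1+\Theta)$, the function $A(\lambda)$ increases continuously from $A(0)=0$ to $A(\infty)=1$. For large $\lambda$, $1-A\sim\Gamma(1+s)\lambda^{-s}$.

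The atom $A$ represents populations whose best member is no better than that of a random sample. Precisely, for $0\le\lambda\le\infty$ and fixed $x>0$,
$$\boxed{\Psi(x)\to A(\lambda)\,e^{-x},\qquad\langle k\rangle\to A(\lambda).}\tag{15}$$
For $s\ge1$ the average $\langle k\rangle$ thus stays at one until $w$ approaches $w_c$. It then drops to zero over an interval of $w$ of order one.

Each offspring is a mutant with $k\le x$ with probability $x/M$, so $\Psi(x)\le e^{-x}$. It is therefore enough to prove the first limit in eq. (15). For $\lambda=0$ it follows from $A=0$.

Let $0<\lambda\le\infty$, where $w$ may now be bounded, and return to the original fitness units. Put $B=Ms/(s-1)$ for $s>1$ and $B=M\ln M$ for $s=1$. Then $w\le w_c+C$, $u\to1$ and $B/F_*\to\lambda$.

Let $D$ be the total fitness of the mutants of one generation. Truncating each fitness at $M^{3/4}$ leaves a mean of at least $[3/4+o(1)]B$, so $\Pr(D<B/2)\le e^{-cM^{1/4}}$. As $1/q$ is at most polynomial in $M$, with high probability $D\ge B/2$ in every generation since the last reset.

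Let $\ell(F)$ be the mean number of generations in which a new genotype of fitness $F$ has copies, the count being stopped if $D<B/2$. There are two cases.

1. If $F\le B/4w$, the mean number of carriers is multiplied at each step by at most $2wF/B\le1/2$. Thus $\ell\le4wF/B$.
2. If $F>B/4w$, note that $N\le2w$ with probability at least $1/2$. The other genotypes then hold a share of the total fitness of at least $B/(8wF)$. The probability of loss at the next step is at least $q[1+B/(8MF)]^M\ge qe^{B/9F}$. Thus $\ell\le4e^{-B/9F}/q$.

Summing over birth dates, the probability that some copy has $k\le x$ and $F\le\epsilon B$ is at most
$$o(1)+\frac{4wM}{B}\int_{(Mu/x)^{1/s}}^{B}sF^{-s}\,dF+4\left(\frac{F_*}{B}\right)^{s}\int_0^\epsilon sz^{-s-1}e^{-1/9z}\,dz .$$
The second term is $O(wM^{1/s-1})$ for $s>1$ and $O(w\ln\ln M/\ln M)$ for $s=1$, so it vanishes. The third vanishes as $\epsilon\to0$, uniformly in $M$.

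In the same double limit, the probability that some individual has $F>\epsilon B$ tends to $1-A$. (For $\lambda=\infty$ this follows directly from the bound in eq. (6).) That individual is a mutant with probability at most $M(\epsilon B)^{-s}\to0$. Hence the probability that no copy has $k\le x$ tends to $A$. Given the copies, the $M[1+o(1)]$ mutants all have $k>x$ with probability $e^{-x}+o(1)$. This proves eq. (15).

I next calculate the average rarity for $s<1$. The law (12) has infinite mean, so $\Psi(x)$ must be controlled on all scales between $q$ and $1$. I shall use the elementary bound
$$\langle\min(F/z,1)\rangle\le z^{-s}/(1-s).\tag{16}$$
Let $W$ be the total fitness of the copies, and let $\hat k=Mu(W/N)^{-s}$ be the scaled rarity corresponding to their mean fitness. Clearly $k\le\hat k$. For $x\le1$ put $F_x=(Mu/x)^{1/s}$. Two properties of $\hat k$ are needed.

**Climbing.** From any state, the mean time until $\hat k\le x$, or until a reset, is at most $C(1/x+\ln w)$.

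Indeed, a mutant with $F>8F_x$ appears after a mean time of at most $C/x$. With high probability, in the next $O(\ln w)$ generations $N\le2w$, and by eq. (16) the other mutants of each generation have total fitness below $wF_x$. As long as $\hat k>x$ one also has $W\le2wF_x$, so the carriers of this mutant at least double on average. By the growth estimate following eq. (9), with probability bounded below they multiply geometrically for as long as $\hat k>x$. Since $N\le2w$, this lasts $O(\ln w)$ generations at most. Repeating the attempt proves the claim.

**No return.** If $\hat k\le\epsilon x$, the probability that $\hat k$ exceeds $x$ before the next reset is at most $C\epsilon^{\gamma/s}+o(1)$, where $\gamma=(1-s)/2$.

To see this, let $V=(W/N)^{-\gamma}\propto\hat k^{\gamma/s}$, with $V=0$ at a reset. By convexity, the next value $V'$ is at most the average of $F^{-\gamma}$ over the new copies. Its mean is thus at most $\sum F^{1-\gamma}/(W+D)$, the sum running over the present generation.

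By concavity the copies contribute at most $WV$ to this sum. For a mutant, let $W'\ge W\ge1$ be the total fitness of all other individuals. Since $s+\gamma<1$, rescaling $F$ by $W'$ gives
$$\int_1^\infty\frac{F^{-s-\gamma}\,dF}{W'+F}\le C_0W^{-\gamma}\int_1^\infty\frac{F^{-s}\,dF}{W'+F},$$
with $C_0$ depending only on $s$. Conditionally on the present copies, therefore,
$$\langle V'\rangle\le V\left[1+\psi\,(C_0N^{-\gamma}-1)\right],\qquad\psi=\left\langle\frac{D}{W+D}\right\rangle.\tag{17}$$
Thus $V$ is a supermartingale as long as $N\ge N_*=C_0^{1/\gamma}$.

The mean number of generations with $N<N_*$ before a reset is at most $1+N_*(w/u)^{N_*}$, which is polynomial in $w$. While $\hat k\le x$, eq. (16) gives $\psi\le x/[u(1-s)]$. Fix a sufficiently large $j>8s+2$. For $x\le w^{-j}$ the total upward drift is then $o(F_x^{-\gamma})$, and optional stopping proves the claim.

For larger $x$, the population reaches $\hat k\le w^{-j-1}$ in polynomial mean time. With high probability $N\ge N_*$ during this time, apart from the initial generation, which costs a factor of at most $1+C_0$. Optional stopping covers this period, and the case already proved covers the rest.

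Now let $G(x)$ be the supremum, over initial states, of the mean number of generations with $\hat k>x$ before a reset. For a small fixed $\epsilon$, the two properties give $G\le C[1/(\epsilon x)+\ln w]+G/2$. Hence $G\le C(1/x+\ln w)$.

Let $Q_t(x)$ be the probability that $k>x$ at time $t$ after a reset, given that no other reset has occurred. Then
$$\Psi(x)=q\sum_{t\ge0}(1-q)^tQ_t(x)\le Cq\,(1/x+\ln w),\qquad x\le1.\tag{18}$$
A visit to $\hat k>x$ later than $T/x$ requires either a late first passage below $\epsilon x$ or a return. For $x\le w^{-j}$ this gives
$$x\sum_{t>T/x}(1-q)^tQ_t(x)\le C\left[\frac1{\epsilon T}+\epsilon^{\gamma/s}\right]+o(1).\tag{19}$$

Take any sequence $x$ with $q\ln w\le x\le w^{-j}$. Impose extra independent resets, so that the total reset probability is $q'=\theta x$ with $\theta$ fixed. This does not alter $Q_t$.

The derivation of eq. (10) applies to the modified process with $q'$ in place of $q$ and $\lambda=0$. Heavy mutants are still isolated, because $q'w^{8s+2}\to0$. The imposed resets change the supply of mutants by a factor $1+O(q'/u)$. Residents are lost at rate $q'[1+o(1)]$. Therefore
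$$x\sum_{t\ge0}(1-q')^tQ_t(x)\longrightarrow\Omega(1/\theta)/\theta .$$

The left-hand side differs from $x\Psi(x)/q$ by at most $\theta T^2$ plus the tail (19). Let $\theta\to0$, then $T\to\infty$, then $\epsilon\to0$. By eq. (13), $\Psi(x)\sim q/(bx)$ uniformly in this range of $x$.

The rest of the integral $\langle k\rangle=\int_0^\infty\Psi(x)\,dx$ is $O(q\ln w)$. For $x<q\ln w$ use $\Psi\le1$, and for $w^{-j}<x\le1$ use eq. (18). For $x>1$ use $\Psi(x)\le\Psi(1)e^{1-x}$. This holds because the offspring are independent given their parents, and each is a mutant with $1<k\le x$ with probability $(x-1)/M$. Since $\ln(1/q)\ge w$, the result is
$$\boxed{\langle k\rangle\sim\frac1b\,u^M\ln\frac1{u^M},\qquad s<1 .}\tag{20}$$
For $1\ll w\ll\sqrt M$ this is Peliti's value multiplied by $1/b>1$. The correction has the same sign as the deviations he reported at large $w$ [3].

The duration of stases is contained in the derivation of eq. (10). Let a stasis be the period during which one genotype is resident, failed contests included. For $\lambda<\infty$ its length is asymptotically exponential, with mean
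$$\langle t\rangle\sim\frac{u^{-M}}{e^{\lambda\kappa^{1/s}}+a\kappa}.\tag{21}$$
It ends in stochastic escape with probability $e^{\lambda\kappa^{1/s}}/R(\kappa)$, and otherwise in an adaptive step. Reference [3] counts the whole interval between escapes as one stasis. For $\lambda=0$ that interval has mean asymptotic to $u^{-M}$, whatever $s$. Near the threshold, competition from the mutant background speeds up escape by the factor $e^{\lambda\kappa^{1/s}}$.

I finally determine the accuracy of the strong selection solution. In Ref. [3] the validity of that limit was tied to a condition $w<e^{\epsilon/s}$. The stationary law needs no such condition. If $\Phi(h)$ is the true probability that the rarity exceeds $h$, then
$$\boxed{0\le\Phi(h)-\Phi_0(h)\le Cs^2\quad\text{for all }M,\ u,\ h,\ s,}\tag{22}$$
with an absolute constant $C$. The exponent 2 cannot be improved.

It is enough to consider $M\ge2$ and $s\le1/4$. Let $h_1<\dots<h_J$ be the rarities of the $J$ mutants born in or after the last reset, and $F_1>\dots>F_J$ their fitnesses. Under strong selection the rarity of the population is $h_1$, so $\Phi_0(h)=\Pr(h_1>h)$. This gives the first inequality.

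Condition on the numbers $N_t$ of copies, and on the fitnesses and birth dates of the mutants. Count time from the birth of the best one. For $i=1$ or $2$, consider the class of the $i$ best genotypes. Set $\delta=F_{i+1}/F_i$ (zero if $J=i$) and $\Delta_i=\sum_{l>i}F_l/F_i$. Let $d_t$ be the part of $\Delta_i$ due to mutants born at time $t$.

Let $r_t$ be the ratio of the total fitness outside the class to that inside it, so that $r_0\le\delta N_0+d_0$. Of the next $N_{t+1}$ copies, a binomial number $n$ lie in the class and $m=N_{t+1}-n$ do not. The identity $\frac{N-n}{n+1}\binom Nn=\binom N{n+1}$ gives
$$\left\langle\frac m{n+1}\right\rangle\le r_t,\qquad\text{hence}\qquad\Pr(n=0)\le\frac{r_t}{N_{t+1}} .$$

If $n\ge1$, then $r_{t+1}\le2\delta m/(n+1)+d_{t+1}$. Setting $r=0$ from the first time that $n=0$, I obtain $\langle r_{t+1}\rangle\le2\delta\langle r_t\rangle+d_{t+1}$. For $\delta\le1/4$, summation over $t$ gives
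$$\Pr(\text{the class is lost})\le(Z+4)\,\Delta_i,\qquad Z=\sum_{t\ge0}2^{-t}\frac{N_0}{N_{t+1}},\tag{23}$$
where the sum stops at the present generation. For $\delta>1/4$ the bound is trivial.

After the reset, the $N_t$ are independent binomial variables conditioned to be positive. The best mutant is born in generation $g$ with probability $(M-N_g)/J$. This weight decreases with $N_g$ and increases with every other $N_t$. Two applications of Chebyshev's covariance inequality therefore give $\langle Z\rangle\le2\langle N\rangle\langle1/N\rangle$. Here $\langle N\rangle=w/(1-q)$, and
$$\left\langle\frac1N\right\rangle\le\left\langle\frac2{N+1}\right\rangle=\frac{2\Pr[\mathrm{Bin}(M+1,1-u)\ge2]}{(M+1)(1-u)(1-q)}\le\frac{2(1-q)}w .$$
The last step holds because each of two successes must take at most $M$ trials. Thus $\langle Z\rangle\le4$.

Given $J$, the ordered rarities are independent of $Z$. The ratio $h_i/h_l$ has the law $\mathrm{Beta}(i,l-i)$, and these densities at a point $z$ sum over $l>i$ to at most $i/z^2$. It follows that
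$$\langle\Delta_2\rangle\le\frac{2s}{1-s},\qquad\langle\Delta_2^{1/2}\rangle\le\frac{4s}{1-2s}.$$
Moreover $\Delta_1=U^{1/s}(1+\Delta_2)$, where $U=h_1/h_2$ is uniform and independent of $h_2,h_3,\dots$

The difference in eq. (22) is the probability that $h_1\le h$ although the rarity of the population exceeds $h$. If $h_2\le h$, this requires the loss of both classes, and
$$\langle\min(\Delta_1,\Delta_2)\rangle\le\langle\sqrt{\Delta_1\Delta_2}\rangle\le\langle U^{1/2s}\rangle\,\langle\Delta_2^{1/2}+\Delta_2\rangle\le Cs^2 .$$
If $h_1\le h<h_2$, it requires the loss of the best genotype, and
$$\langle\Delta_1\mathbf 1_{h_1\le h<h_2}\rangle\le s\langle\Delta_2\rangle+s\left\langle(h/h_2)^{1/s}\,\mathbf 1_{h_2>h}\right\rangle\le Cs^2 .$$
Here I used that the density of $\ln h_2$ is at most 2, as one sees by conditioning on $h_3$ (put $h_3=1$ if $J=2$). Both estimates are uniform in $J$. Together with eq. (23) they prove eq. (22).

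To see that the order is exact, substitute $\xi=e^{-sv}$ in eq. (5):
$$1-b=s^2\int_0^\infty v\,e^{-sv}\,[1-\pi(e^v)]\,dv .$$
Similarly, $n/(n+1)-\phi_n$ lies between $0$ and $n(1-b)$, and is asymptotic to the latter as $s\to0$. Since $\phi_n\ge1/3$ for small $s$, eq. (13) can be expanded term by term for $\kappa\ge4$:
$$\Omega(\kappa)=\frac1{1+\kappa}+(1-b)\,\frac{\kappa^2}{(1+\kappa)^3}+o(s^2).\tag{24}$$
The deviation from strong selection is thus a nonzero multiple of $s^2$ at leading order.

For $s<1$ and bounded $w$ I have no closed form, only the bounds (22). I have also not treated fitness distributions with lighter tails, where nearly neutral substitutions should matter. Stochastic escape is usually too rare to be seen in a large population. At the threshold found here, however, its time scale is only of order $M^{s-1}$ generations for $s>1$, and $\ln M$ for $s=1$.

\* \* \*
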